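\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Partial symmetry on Riemannian models]
{Partial symmetry of least energy solutions on Riemannian models: a short proof through the gradient at the pole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berchio, Ferrero and Vallarino proved that a least energy solution of $-\Delta_g u=f(r,u)$ on a Riemannian model has a strict sign and is either radial or axially symmetric and strictly monotone in the polar angle. We give a shorter proof. One polarization and Hopf's lemma at the pole $o$ show that, on each geodesic sphere about $o$, the solution orders points exactly as the linear function $x\mapsto\nabla u(o)\cdot x$ does. The axis, the symmetry, the strict monotonicity and the radial alternative all follow at once.
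\end{abstract}

\maketitle

\section{Introduction}

A Riemannian model $(M,g)$ of dimension $n\ge2$ is a manifold with a pole $o$ around which the metric takes the form
\begin{equation}\label{metric}
g=dr^2+\psi(r)^2\,d\Theta^2,\qquad r>0,\quad \Theta\in\Sph .
\end{equation}
Here $r$ is the distance from $o$, $d\Theta^2$ is the round metric, and
\begin{itemize}
\item[$(H)$] $\psi\in C^\infty([0,\infty))$, $\psi>0$ on $(0,\infty)$, $\psi'(0)=1$, and all derivatives of $\psi$ of even order $0,2,4,\dots$ vanish at $0$.
\end{itemize}
We study the shape of least energy solutions of
\begin{equation}\label{equa}
-\Delta_g u=f(r,u)\qquad\text{on }M.
\end{equation}

For $f$ independent of $r$, the moving plane method of \cite{GNN} gives radial symmetry of positive solutions in hyperbolic space under suitable assumptions, see \cite{ADG,MS}. When $f$ depends on $r$, radial symmetry may fail. The main symmetry theorem of Berchio, Ferrero and Vallarino \cite[Theorem 3.2]{BFV} describes what survives on an arbitrary model: a least energy solution does not vanish, is axially symmetric, and is either radial or strictly monotone in the polar angle.

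Their proof follows the polarization method of Smets and Willem \cite{SW} and Bartsch, Weth and Willem \cite{BWW}, see also \cite{VSW}. Once polarizations of $u$ are known to be minimizers, it takes four more steps. The maximum principle gives a trichotomy for each reflection. A candidate axis is chosen through a maximum point of $u$ on one sphere. A characterization of foliated Schwarz symmetry by polarizations is invoked, see \cite{Brock,Weth}. Finally, an iteration of Gir\~ao and Weth \cite{GW}, which doubles an angle at each stage, excludes monotonicity that is not strict. The geometric part of this scheme is studied for its own sake in \cite{WY}. A recent concise version of it is in \cite[Proposition 3.1]{ZZZ}; it also uses a maximum point, and it yields nonstrict monotonicity.

We replace these four steps by a single one. In normal coordinates at $o$, we show that
\begin{equation}\label{order}
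u(x)>u(y)\quad\Longleftrightarrow\quad \nabla u(o)\cdot x>\nabla u(o)\cdot y
\qquad\text{whenever }|x|=|y|.
\end{equation}
Indeed, let $\bar u$ be the reflection of $u$ in the hyperplane bisecting $x$ and $y$. In the half-space containing $x$, the function $(u-\bar u)^+$ solves a linear elliptic equation. By Hopf's lemma, it is positive at $x$ if and only if its normal derivative at $o$ is positive, and this is \eqref{order}. No maximum point, characterization lemma or iteration is needed. We also learn that the axis is spanned by $\nabla u(o)$, and that $u$ is radial precisely when $\nabla u(o)=0$.

The idea of comparing a minimizer with its polarization through the equation comes from \cite{BWW}, and the argument for the sign is the usual one. The reflection in the bisector of two points is also standard; it is used in \cite{ZZZ}, for instance. Hopf's lemma on the reflecting hyperplane is familiar from moving planes \cite{GNN}. For Euclidean symmetry results obtained by rotating planes or under convexity assumptions, see \cite{CL,Pacella}. Our contribution is to apply Hopf's lemma at the one point common to all the hyperplanes, where the normal derivative of $u-\bar u$ is a linear function of the normal. We have not found this proof in the literature.

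Section \ref{setting} sets up coordinates and states the two classical facts on elliptic equations that we use. The results are stated in Section \ref{results} and proved in Section \ref{proofs}. The proofs use no result of \cite{BFV}. The existence theorems of that paper are not revisited here.

\section{Notation and geometric setting}\label{setting}

\subsection{Notation}
\begin{itemize}
\item[-] $\nabla_g$, $|\cdot|_g$ and $V_g$ are the Riemannian gradient, norm and volume, and $B_R$ is the geodesic ball of radius $R$ about $o$.
\item[-] $H^1(M)$ consists of the functions $u\in L^2(M)$ with $|\nabla_g u|_g\in L^2(M)$, and $L^q(M;W)$ is the Lebesgue space of the measure $W(r)\,dV_g$.
\item[-] $s^+=\max\{s,0\}$. We put $2^*=2n/(n-2)$ if $n\ge3$ and $2^*=\infty$ if $n=2$.
\end{itemize}

\subsection{Geometric setting}
We identify $M$ with $\R^n$ through $x=r\Theta$, so that $o=0$ and $r=|x|$. By $(H)$, the metric $g$ is smooth in these coordinates \cite[Chapter 1]{Petersen}. Hence $\Delta_g$ is a locally uniformly elliptic operator with smooth coefficients. The symbols $x\cdot y$, $|x|$, $\nabla$ and $\partial_e$ have their Euclidean meaning. For $e\in\Sph$, set
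\[
H_e=\{x:\ x\cdot e>0\},\qquad p_e(x)=x-2(x\cdot e)e .
\]
By \eqref{metric}, $p_e$ is an isometry of $(M,g)$ that preserves $r$. In particular, if $u$ solves \eqref{equa}, so does $u\circ p_e$.

\subsection{Two classical facts}
Let $\Omega\subset M$ be open.

\smallskip\noindent
\textbf{(A) Interior regularity.} \emph{Let $h$ be locally Lipschitz on $\Omega\times\R$. Suppose that $|h(x,s)|\le C_K(|s|+|s|^p)$ for $x$ in each compact set $K\subset\Omega$, where $p$ is finite and $1<p\le 2^*-1$. Then every weak solution $u\in H^1_{\rm loc}(\Omega)$ of $-\Delta_g u=h(x,u)$ belongs to $C^2(\Omega)$.}

Here $u\in L^q_{\rm loc}$ for all $q<\infty$. For $n=2$ this is Sobolev's inequality. For $n\ge3$ it is the Brezis--Kato estimate \cite{BK}, \cite[Lemma B.3]{Struwe}, because $h(x,u)/u\in L^{n/2}_{\rm loc}$; see \cite{Trudinger} for the Riemannian setting. The $L^q$ and Schauder theories \cite[Chapters 6 and 9]{GT} then give $u\in C^2$.

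\smallskip\noindent
\textbf{(B) Strong maximum principle and Hopf's lemma} \cite[Theorem 3.5 and Lemma 3.4]{GT}. \emph{Let $w\in C^2(\Omega)$ and $0\le a\in C(\Omega)$. Suppose that $w\ge0$ and $-\Delta_g w+aw\ge0$ in a connected open set $D\subset\Omega$. Then $w\equiv0$ in $D$ or $w>0$ in $D$. In the second case, if $o\in\Omega$, $D=\Omega\cap H_e$ and $w(o)=0$, then $\partial_e w(o)>0$.}

\section{Main results}\label{results}

We assume that $f\in C^1([0,\infty)\times\R)$ satisfies, for all $r>0$,
\begin{itemize}
\item[$(f1)$] $f(r,0)=0$ and $|f'_s(r,s)|\le C(1+W(r)|s|^{p-1})$ for $s\in\R$, where $p$ is finite, $1<p\le2^*-1$, $0\le W\in L^\infty_{\rm loc}([0,\infty))$, and $H^1(M)$ embeds continuously in $L^{p+1}(M;W)$;
\item[$(f2)$] $f(r,s)s<f'_s(r,s)s^2$ for $s\ne0$.
\end{itemize}
These are the hypotheses of \cite[Theorem 3.2]{BFV}, except that we do not require $f'_s\ge0$. With $F(r,s)=\int_0^s f(r,t)\,dt$, define for $v\in H^1(M)$
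\[
\Phi(v)=\int_M\Big(\tfrac12|\nabla_g v|_g^2-F(r,v)\Big)dV_g,\qquad
I(v)=\int_M\Big(|\nabla_g v|_g^2-f(r,v)v\Big)dV_g .
\]
A \emph{least energy solution} of \eqref{equa} is a minimizer of $\Phi$ on the Nehari manifold
\[
\cN=\{v\in H^1(M)\setminus\{0\}:\ I(v)=0\}.
\]

\begin{defn}
Given $\Theta_0\in\Sph$, write $\sigma=\arccos(\Theta\cdot\Theta_0)\in[0,\pi]$. As in \cite{BFV}, we call a continuous function \emph{foliated Schwarz symmetric} with respect to $\Theta_0$ if it is a function of $r$ and $\sigma$ alone. Monotonicity in $\sigma$ is stated separately.
\end{defn}

\begin{thm}\label{main}
Assume $(H)$, $(f1)$ and $(f2)$, and let $u$ be a least energy solution of \eqref{equa}. Then $u\in C^2(M)$, either $u>0$ in $M$ or $u<0$ in $M$, and \eqref{order} holds. Consequently:
\begin{itemize}
\item[(i)] if $\nabla u(o)=0$, then $u$ is radial;
\item[(ii)] if $\nabla u(o)\ne0$, then $u$ is foliated Schwarz symmetric with respect to
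\[
\Theta_0=\operatorname{sgn}(u(o))\,\frac{\nabla u(o)}{|\nabla u(o)|},
\]
and, for every $r>0$, it is strictly decreasing in $\sigma\in[0,\pi]$ if $u>0$ and strictly increasing in $\sigma\in[0,\pi]$ if $u<0$.
\end{itemize}
\end{thm}

A radial function is foliated Schwarz symmetric with respect to every $\Theta_0$, so Theorem \ref{main} contains all of \cite[Theorem 3.2]{BFV}. The same argument covers the Dirichlet problem
\begin{equation}\label{dir}
-\Delta_g u=f(r,u)\quad\text{in }B_R,\qquad u=0\quad\text{on }\partial B_R,
\end{equation}
treated in \cite[Theorem 3.4]{BFV}. Its least energy solutions are the minimizers of $\Phi$ on $\cN\cap H^1_0(B_R)$, functions being extended by zero.

\begin{thm}\label{maindir}
Assume $(H)$, $(f1)$ and $(f2)$. Every least energy solution of \eqref{dir} satisfies the conclusions of Theorem \ref{main}, with $B_R$ in place of $M$ and $0<r<R$.
\end{thm}

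\section{Proof of Theorems \ref{main} and \ref{maindir}}\label{proofs}

The three lemmas below are standard, and we prove them for completeness. The new argument is Step 2 of the proof of Theorem \ref{main}.

\begin{lem}\label{solution}
A least energy solution $u$ satisfies
\begin{equation}\label{weak}
\int_M\langle\nabla_g u,\nabla_g\varphi\rangle_g\,dV_g=\int_M f(r,u)\varphi\,dV_g\qquad\text{for all }\varphi\in H^1(M),
\end{equation}
and is a $C^2$ solution of \eqref{equa}.
\end{lem}

\begin{proof}
Put $\alpha(t,\tau)=\Phi(tu+\tau\varphi)$ and $\beta(t,\tau)=I(tu+\tau\varphi)$. These functions are $C^1$ on $\R^2$. Indeed, by $(f1)$, the derivatives of the nonlinear integrands are dominated, locally in $(t,\tau)$, by a multiple of $U^2+WU^{p+1}\in L^1(M)$, where $U=|u|+|\varphi|$. At $(1,0)$, the identity $I(u)=0$ and $(f2)$ give
\[
\partial_t\alpha=0,\qquad \partial_t\beta=\int_M\big(f(r,u)u-f'_s(r,u)u^2\big)\,dV_g<0 .
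\]
Since $(1,0)$ is a local minimum point of $\alpha$ on $\{\beta=0\}$, we have $\nabla\alpha=\kappa\nabla\beta$ there for some $\kappa\in\R$. The $t$-component forces $\kappa=0$, and the $\tau$-component is then \eqref{weak}. Regularity follows from (A).
\end{proof}

\begin{lem}\label{hopf}
Let $w$ be the difference of two $C^2$ solutions of \eqref{equa}, and suppose that $w\ge0$ in $D$, where $D=M$ or $D=H_e$. Then $w\equiv0$ in $D$ or $w>0$ in $D$. In the second case, if $D=H_e$ and $w(o)=0$, then $\partial_e w(o)>0$.
\end{lem}

\begin{proof}
If $w=u_1-u_2$, then $-\Delta_g w=qw$ with the continuous coefficient $q=\int_0^1f'_s(r,u_2+tw)\,dt$. Apply (B) with $a=|q|$.
\end{proof}

\begin{lem}\label{polar}
Let $u$ be a least energy solution, $e\in\Sph$ and $\bar u=u\circ p_e$. Then the polarization
\[
u_e=\begin{cases}\max\{u,\bar u\}&\text{in }H_e,\\ \min\{u,\bar u\}&\text{in }M\setminus H_e\end{cases}
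\]
is also a least energy solution.
\end{lem}

\begin{proof}
The set $E=\{x:\ (x\cdot e)(u(x)-\bar u(x))<0\}$ is invariant under $p_e$. We have $u_e=\bar u$ in $E$ and $u_e=u$ outside $E$. Since $u\in C^2(M)$ and $u=\bar u$ on $\partial H_e$, the function $u_e$ is locally Lipschitz. Its gradient therefore agrees a.e.\ with that of $\bar u$ in $E$, and with that of $u$ outside $E$. Changing variables in $E$ by the isometry $p_e$, we obtain
\[
\int_M j(r,u_e,|\nabla_g u_e|_g)\,dV_g=\int_M j(r,u,|\nabla_g u|_g)\,dV_g
\]
for every Borel function $j\ge0$. Hence $u_e\in H^1(M)\setminus\{0\}$, $I(u_e)=I(u)$ and $\Phi(u_e)=\Phi(u)$.
\end{proof}

\medskip\noindent
\textbf{Proof of Theorem \ref{main}.}

\smallskip\noindent
\emph{Step 1: the sign.} On $\cN$ we have $\Phi(v)=\int_M G(r,v)\,dV_g$, where $G(r,s)=\frac12f(r,s)s-F(r,s)$. Moreover $G\ge0$, because $G(r,0)=0$ and $sG'_s(r,s)\ge0$ by $(f2)$.

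Suppose that $u^+\not\equiv0$. Taking $\varphi=u^+$ in \eqref{weak} gives $u^+\in\cN$, and $G\ge0$ gives $\Phi(u^+)\le\Phi(u)$. So $u^+$ is a least energy solution, hence a $C^2$ solution. Lemma \ref{hopf} with $w=u^+-0$ shows that $u>0$ in $M$. If instead $u^+\equiv0$, the same lemma with $w=0-u$ shows that $u<0$ in $M$.

\smallskip\noindent
\emph{Step 2: proof of \eqref{order}.} Let $|x|=|y|$ with $x\neq y$, and put $e=(x-y)/|x-y|$. Then $x\cdot e=|x-y|/2$, so $x\in H_e$ and $p_e(x)=y$. By Lemmas \ref{polar} and \ref{solution}, $w=u_e-\bar u$ is a difference of two $C^2$ solutions. On $\overline{H_e}$ it equals $(u-\bar u)^+$. Thus $w\ge0$ in $H_e$, $w(o)=0$, and
\[
w(x)=\big(u(x)-u(y)\big)^+,\qquad
\partial_e w(o)=\lim_{t\downarrow0}\frac{\big(u(te)-u(-te)\big)^+}{t}=2\big(\nabla u(o)\cdot e\big)^+ .
\]
By Lemma \ref{hopf}, these two numbers are both zero or both positive. This is \eqref{order}.

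\smallskip
By \eqref{order}, on each sphere about $o$ the function $u$ is a strictly increasing function of $\nabla u(o)\cdot x$. This quantity vanishes identically in case (i), and equals $\operatorname{sgn}(u(o))\,|\nabla u(o)|\,r\cos\sigma$ in case (ii). Both assertions follow. \hfill$\Box$

\medskip\noindent
\textbf{Proof of Theorem \ref{maindir}.}
Replace $M$, $H_e$ and $H^1(M)$ above by $B_R$, $B_R\cap H_e$ and $H^1_0(B_R)$, and use (A) and (B) with $\Omega=B_R$. The only additional point is that the competitors lie in $H^1_0(B_R)$. This is clear for $u^+$. It holds for $u_e$ because $u_e\in H^1(B_R)$ and $|u_e|\le|u|+|\bar u|\in H^1_0(B_R)$. \hfill$\Box$

\begin{rem}
For the Dirichlet problem in an annulus $A=\{R_1<r<R_2\}$ the pole is not available, but a first moment can take the place of $\nabla u(o)$. Fix $\rho\in(R_1,R_2)$ and set $b=\int_{\Sph}u(\rho\Theta)\,\Theta\,d\Theta$. Then
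\[
b\cdot e=\int_{\Sph\cap H_e}(u-\bar u)(\rho\Theta)\,(\Theta\cdot e)\,d\Theta .
\]
As before, on the connected set $A\cap H_e$ the function $(u-\bar u)^+$ either vanishes identically or is everywhere positive. In the first case $b\cdot e\le0$, and in the second $b\cdot e>0$. So \eqref{order} holds in $A$ with $b$ in place of $\nabla u(o)$.
\end{rem}

\end{document}
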